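\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{|D|}
\newcommand{\Dh}{|D|^{\frac\alpha2}}
\newcommand{\Ha}{H^{\frac\alpha2}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jb}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{A direct proof of blow up for $L^2$ critical dispersion generalized Benjamin-Ono equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $L^2$ critical equations
$$
u_t-\partial_x\DD^\alpha u+|u|^{2\alpha}\partial_xu=0,\qquad 1<\alpha<2 .
$$
Kenig, Martel and Robbiano showed that, for $\alpha$ near $2$, every solution with negative energy and mass slightly above that of the ground state blows up in $\Ha$, in finite or infinite time.

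We give a short proof of this theorem by means of a Lyapunov functional evaluated on the solution itself. No limiting solution, Liouville theorem or pseudo-differential calculus is needed. The spectral input is that the linearized gKdV flow has no eigenvectors apart from the symmetry modes, and this follows from an integration by parts.

\bigskip
\centerline{\bf R\'esum\'e}
\medskip

Nous donnons une d\'emonstration courte du th\'eor\`eme d'explosion de Kenig, Martel et Robbiano. Elle repose sur une fonctionnelle de Lyapunov, et n'utilise ni solution limite, ni th\'eor\`eme de Liouville, ni calcul pseudo-diff\'erentiel.
\end{abstract}

\section{Introduction}

This paper is concerned with real solutions of the dispersion generalized Benjamin-Ono equation
\begin{equation}\label{dgBO}
u_t=\partial_x\big(\DD^\alpha u-f(u)\big),\qquad f(u)=\frac{|u|^{2\alpha}u}{2\alpha+1},\qquad x\in\RR,
\end{equation}
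where $\DD^\alpha$ has symbol $|\xi|^\alpha$ and $1<\alpha<2$. The value $\alpha=2$ gives the critical generalized Korteweg--de Vries equation (gKdV). Writing $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\RR)$, the mass and the energy are
$$
\|u\|^2\qquad\text{and}\qquad E(u)=\|\Dh u\|^2-\frac1{(\alpha+1)(2\alpha+1)}\int|u|^{2\alpha+2}.
$$
The scaling $u\mapsto\mu^{1/2}u(\mu^{1+\alpha}t,\mu x)$ preserves the equation and the mass, and multiplies the energy by $\mu^\alpha$.

\subsection{The blow up theorem}

The profiles of the solitons of \eqref{dgBO} solve
\begin{equation}\label{eq:Q}
\DD^\alpha Q+Q=f(Q),\qquad Q\in\Ha,\qquad Q>0 .
\end{equation}
Let $C_\alpha$ be the best constant in the Gagliardo-Nirenberg inequality
\begin{equation}\label{gn}
\int|v|^{2\alpha+2}\le C_\alpha\|\Dh v\|^2\|v\|^{2\alpha}.
\end{equation}
A \emph{ground state} is a solution of \eqref{eq:Q} which gives equality in \eqref{gn}. Our purpose is to give a simpler proof of the following result of Kenig, Martel and Robbiano \cite[Theorem 2]{KMR}.

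\begin{theorem}[Blow up in finite or infinite time]\label{TH}
There is $\alpha_0\in[1,2)$ with the following properties for each $\alpha\in(\alpha_0,2)$.
\begin{itemize}
\item[\rm(i)] Equation \eqref{eq:Q} has exactly one even ground state $Q$.
\item[\rm(ii)] There is $\beta_0>0$ such that every $\Ha$ solution of \eqref{dgBO} with
\begin{equation}\label{hyp}
E(u(0))<0,\qquad\|u(0)\|^2\le\|Q\|^2+\beta_0,
\end{equation}
satisfies $\|u(t)\|_{\Ha}\to+\infty$ as $t$ tends to its maximal time of existence $T^*\in(0,+\infty]$.
\end{itemize}
\end{theorem}

As in \cite{KMR}, the statement refers to the solutions given by the local Cauchy theory \cite[Theorem 1]{KMR}, a separate result that we do not revisit. They belong to $C([0,T^*),\Ha)$ and have constant mass and energy. Their norm tends to infinity if $T^*$ is finite, because the local time of existence depends only on the norm. So the content of (ii) is the case $T^*=+\infty$. We prove it for any distributional solution $u\in C([0,+\infty),\Ha)$ with constant mass and energy, and this proof uses no result of \cite{KMR}.

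\subsection{Earlier work and method of proof}

The proof in \cite{KMR} follows the scheme devised for gKdV by Martel and Merle \cite{MMjmpa} and Merle \cite{Me}. From a solution which does not blow up, one extracts a limiting solution, using weak continuity of the flow. One shows that it has negative energy, decays on both sides of the soliton, and stays at a fixed scale. A nonlinear Liouville theorem then gives a contradiction. That theorem is reduced to a linear Liouville theorem by a second limit of solutions, and the linear theorem is reduced by a third limit to the case $\alpha=2$, which is quoted from \cite{MMjmpa,Ma}. The decay estimates at each stage rest on pseudo-differential calculus.

We know of no other proof of (ii). The same scheme was later applied to the cubic Zakharov-Kuznetsov equation \cite{FHRY}, and the pseudo-differential estimates were extended to higher dimensions in \cite{MR}. For $\alpha=2$, Martel, Merle and Rapha\"el \cite{MMR} describe the blow up much more precisely, for data which decay on the right. Part (i) is now known for all $\alpha\in(1,2)$ by the work of Frank and Lenzmann \cite{FL}. We do not use their theorem; our proof of (i) is a short form of the perturbation argument of \cite{KMR}.

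To prove (ii), we write $u$ as $Q+\eta$, up to a translation and a dilation by a factor $\lambda(t)$. We construct a functional which is close to a negative multiple of $\lambda^{1/2}$ for large times, and which increases at a rate at least $c|E(u)|$ while $\frac12\le\lambda\le2$. Hence $\lambda$ can neither stay in this range for a long time nor climb from $\frac12$ to $1$, and the theorem follows. The functional has three terms.

\begin{itemize}
\item A linear term. This is the $L^1$ type functional of Martel and Merle \cite{MMgafa}, truncated in the spirit of \cite{FHR}; see also \cite{MMjams,DG} for its use together with the energy and a virial identity. Since the energy is negative, its derivative controls $|E(u)|$, $|(\eta,Q)|$ and $\|\Dh\eta\|^2$, up to a local $L^2$ norm of $\eta$.

\item A virial term at a large scale $A$, as in \cite{MMnon}. Its derivative controls the mass of $\eta$ at scale $A$, up to the same local norm. We need neither a smoothing effect nor the positivity of the virial quadratic form. The nonlocal term is handled by an exact identity, which is an analogue for $\partial_x\DD^\alpha$ of the pointwise formula of C\'ordoba and C\'ordoba \cite{CC}.

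\item A time average along the linearized gKdV flow, whose derivative absorbs the local norm. It comes from the classical argument behind Wiener's theorem and the RAGE theorem \cite{RS}, and so requires only the absence of eigenvectors. The latter goes back to Pego and Weinstein \cite{PW}; we derive it from an identity of Martel \cite{Ma} and Martel and Merle \cite[Section 3.1]{MMgen}, whose proof we include. A related idea, in which a large scale virial estimate is combined with a linear smoothing estimate, appears in work of Cuccagna, Maeda and their coauthors; see \cite{BCM} and its references.
\end{itemize}

What is new is the combination of these terms into one functional, which replaces the three limits of solutions. Our compactness arguments involve only functions of $x$. We do not recover the Liouville and asymptotic stability results of \cite{KMR}, which are of independent interest.

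\subsection{Plan of the paper and notation}

Section 2 treats the ground states and the linearized gKdV flow. Section 3 contains the decomposition of $u$ and an estimate of its mass to the right of the soliton. The functional is constructed in Section 4, and Section 5 concludes the proof.

Throughout, $\alpha\in[\frac74,2)$ is close to $2$. The constants $c,C>0$, and those implicit in $\lesssim$ and $O(\cdot)$, are absolute unless a subscript says otherwise. In particular they do not depend on $\alpha$. We set
$$
\jb y=(1+y^2)^{\frac12},\qquad\|g\|_\loc=\|\jb y^{-1}g\|,\qquad\Lambda g=\tfrac12g+yg',
$$
and we write $\SC$ for the Schwartz class. The operator $\Lambda$ is skew-symmetric. We use the classical formula
\begin{equation}\label{sing}
\DD^\alpha g(x)=c_\alpha\,\mathrm{p.v.}\!\int\frac{g(x)-g(y)}{|x-y|^{1+\alpha}}\,dy,\qquad
\frac1{c_\alpha}=\int\frac{1-\cos z}{|z|^{1+\alpha}}\,dz\gtrsim\frac1{2-\alpha}.
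\end{equation}

\section{Ground states and the linearized gKdV flow}

For $\alpha=2$, the only solution of \eqref{eq:Q} up to translation is $Q_*(x)=15^{1/4}\cosh^{-1/2}(2x)$, and its energy is zero. Let $L_*=-\partial_x^2+1-Q_*^4$. We take for granted the following classical facts (Weinstein \cite{We85}):
\begin{equation}\label{Lstar}
\ker L_*=\RR Q_*',\qquad L_*\Lambda Q_*=-2Q_*,\qquad(L_*e,e)\ge0\ \text{ if }e\in H^1,\ (e,Q_*)=0 .
\end{equation}

\subsection{Existence, uniqueness and decay of the ground state}

The next proposition contains Theorem \ref{TH} (i).

\begin{proposition}\label{pr:Q}
For $\alpha$ close to $2$, there is a unique even ground state $Q$. It has the following properties.
\begin{itemize}
\item[\rm(i)] $E(Q)=0$, $C_\alpha=(\alpha+1)(2\alpha+1)\|Q\|^{-2\alpha}$, and $Q\to Q_*$ in $H^1$ as $\alpha\to2$.
\item[\rm(ii)] If $E(v_n)<0$, $\limsup\|v_n\|\le\|Q\|$ and $\|\Dh v_n\|=\|\Dh Q\|$, then a subsequence of $(v_n)$ converges in $\Ha$, after translations, to $Q$ or $-Q$.
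\item[\rm(iii)] The operator $L=\DD^\alpha+1-Q^{2\alpha}$ satisfies $L\Lambda Q=-\alpha Q$. Moreover $\Lambda Q\in H^1$ and
\begin{equation}\label{decay}
\big\|\jb y^2Q\big\|_{L^2\cap L^\infty}+\big\|\jb y^3Q'\big\|_{L^2\cap L^\infty}\lesssim1 .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Existence.} We recall the standard argument (see \cite{We87}). Let $(v_n)$ be an optimizing sequence for \eqref{gn} such that $\|v_n\|$ and $\|\Dh v_n\|$ have positive limits. Since $\int|v_n|^{2\alpha+2}\le\|v_n\|_{L^\infty}^{2\alpha}\|v_n\|^2$, we may translate $v_n$ so that $|v_n(0)|$ is bounded below. A subsequence then converges, weakly and locally uniformly, to some $v\ne0$. Let $p,q\in(0,1]$ be the limits of $\|v\|^2/\|v_n\|^2$ and $\|\Dh v\|^2/\|\Dh v_n\|^2$. By the Brezis-Lieb lemma \cite{BL},
$$
\int|v_n|^{2\alpha+2}=\int|v|^{2\alpha+2}+\int|v_n-v|^{2\alpha+2}+o(1).
$$
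Applying \eqref{gn} to $v$ and $v_n-v$ gives $1\le p^\alpha q+(1-p)^\alpha(1-q)$. This forces $p=q=1$, so the convergence is strong and $v$ is an optimizer.

An optimizer has constant sign, since otherwise, by \eqref{sing}, passing to $|v|$ would strictly lower $\|\Dh v\|$. Its Euler-Lagrange equation is
$$
\frac{\DD^\alpha v}{\|\Dh v\|^2}+\frac{\alpha v}{\|v\|^2}=\frac{(\alpha+1)|v|^{2\alpha}v}{\int|v|^{2\alpha+2}} .
$$
After a dilation and multiplication by a constant, $v\ge0$ and $\DD^\alpha v+v=f(v)$. Then $v\in H^{1+\alpha}\subset C^2$, and \eqref{sing} shows that $v$ has no zero. Thus $v$ is a ground state. Symmetric decreasing rearrangement does not increase $\|\Dh v\|$ (see \cite{AL}), so there is a ground state which is even and nonincreasing on $(0,+\infty)$. Comparing the Euler-Lagrange equation with \eqref{eq:Q} gives the two identities in (i), for every ground state.

\medskip\noindent\emph{Convergence and uniqueness.} Testing \eqref{gn} on $Q_*$ gives $\liminf_{\alpha\to2}C_\alpha\ge15\|Q_*\|^{-4}$. Hence ground states satisfy $\limsup_{\alpha\to2}\|Q\|\le\|Q_*\|$. As $\alpha\|\Dh Q\|^2=\|Q\|^2$, they are bounded in $H^{7/8}$, and then in $H^2$ by \eqref{eq:Q}. Multiplying \eqref{eq:Q} by $Q$ shows that $\max Q\ge1$. If the maximum is placed at $0$, any weak limit as $\alpha\to2$ is a nonzero nonnegative solution of the limiting equation which is maximal at $0$, so it is $Q_*$. By the bound on the mass, the convergence is strong in $L^2$, hence in $H^1$.

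Now translate each ground state so as to minimize its $L^2$ distance to $Q_*$. The convergence is preserved, and $(Q,Q_*')=0$. Suppose that there are two such ground states $Q_n\ne\widetilde Q_n$ for a sequence $\alpha_n\to2$. Then $w_n=(Q_n-\widetilde Q_n)/\|Q_n-\widetilde Q_n\|$ solves
$$
\DD^{\alpha_n}w_n+w_n=V_nw_n,\qquad\text{where }V_n\to Q_*^4\text{ uniformly}.
$$
So $(w_n)$ is bounded in $H^1$, and any weak limit $w$ satisfies $L_*w=0$ and $(w,Q_*')=0$. By \eqref{Lstar}, $w=0$. This contradicts $\int V_nw_n^2\ge1$. The ground state is therefore unique up to translation, and only one translate is even.

\medskip\noindent\emph{Proof of \textup{(ii)}.} By (i) and $E(v_n)<0$, we have $\|v_n\|\to\|Q\|$ and $(v_n)$ is optimizing. After translations, a subsequence converges to an optimizer $v$ with $\|v\|=\|Q\|$ and $\|\Dh v\|=\|\Dh Q\|$. By uniqueness, $v$ is a translate of $\pm Q$.

\medskip\noindent\emph{Proof of \textup{(iii)}.} We have $\widehat Q=\sigma\,\widehat{f(Q)}$ with $\sigma=(1+|\xi|^\alpha)^{-1}$. Since $\sigma$ is bounded in $H^1$, its inverse Fourier transform is bounded in $L^1$. Hence $\int Q\lesssim1$, and $Q\lesssim\jb y^{-1}$ by monotonicity. It follows that $f(Q)\lesssim\jb y^{-9/2}$, so $\widehat{f(Q)}$ and its first three derivatives are bounded in $L^2\cap L^\infty$. For $k\in\{0,1\}$ and $0\le j\le k+2$,
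$$
|\partial_\xi^j(\xi^k\sigma)|\lesssim|\xi|^{-\frac14}\ \text{ if }|\xi|\le1,\qquad
|\partial_\xi^j(\xi^k\sigma)|\lesssim|\xi|^{-\frac34}\ \text{ if }|\xi|\ge1 .
$$
By the Leibniz rule, $y^jQ^{(k)}$ is bounded in $H^{3/4}\subset L^2\cap L^\infty$, which is \eqref{decay}. Finally, apply $\Lambda$ to \eqref{eq:Q} and use $[\DD^\alpha,\Lambda]=\alpha\DD^\alpha$. This gives $L\Lambda Q=-\alpha Q$, and therefore $\Lambda Q\in H^\alpha$.
\end{proof}

\subsection{Time averages along the linearized gKdV flow}

The functions $Q_*$, $\Lambda Q_*$, $Q_*'$ are mutually orthogonal in $L^2$. Let $\Pi$ be the orthogonal projection onto their orthogonal complement, and set
$$
X=\Pi H^1,\qquad(e,h)_X=(L_*e,h),\qquad B=\Pi\,\partial_yL_* .
$$
By \eqref{Lstar}, the form $(\cdot,\cdot)_X$ is nonnegative on $X$. If $(e,e)_X=0$, then $L_*e\in\RR Q_*$, so $e\in\mathrm{span}(\Lambda Q_*,Q_*')$ and $e=0$. Since $\int Q_*^4e^2$ is a compact form on $H^1$, it follows that $(\cdot,\cdot)_X$ is a scalar product on $X$ equivalent to that of $H^1$.

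For $e,h\in X$, \eqref{Lstar} also gives $(\partial_yL_*h,Q_*)=0$ and
\begin{equation}\label{proj}
\partial_yL_*h-Bh\in\mathrm{span}(\Lambda Q_*,Q_*'),\qquad(L_*e,\Lambda Q_*)=(L_*e,Q_*')=0 .
\end{equation}
In particular $(h,Bh)_X=(L_*h,\partial_yL_*h)=0$ for smooth $h\in X$. The equation $h_\tau=Bh$ differs from $h_\tau=-h'''+h'$ by the term $-(Q_*^4h)'$ and a finite rank operator with Schwartz kernel. It is well posed in every $H^k$ by the usual energy estimates, and then in $\SC$ by Duhamel's formula. Thus $e^{\tau B}$ is a strongly continuous group of isometries of $X$, and $\tau\mapsto e^{\tau B}h$ is smooth with values in $\SC$ when $h\in X\cap\SC$.

\begin{proposition}\label{pr:av}
For every $\nu>0$, there are $T>0$ and finitely many $h_j\in X\cap\SC$ such that
\begin{equation}\label{av}
\forall e\in X,\qquad\sum_j\Big[(e,h_j)_X^2-\frac1T\int_0^T(e,e^{\tau B}h_j)_X^2\,d\tau\Big]\ge\|e\|_\loc^2-\nu\|e\|_{H^1}^2 .
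\end{equation}
\end{proposition}

The proof relies on the following lemma.

\begin{lemma}\label{le:eig}
If $e\in X+iX$ and $Be=i\omega e$ with $\omega\in\RR$, then $e=0$.
\end{lemma}

\begin{proof}
By the equation, $e\in H^k$ for all $k$. By \eqref{proj} and \eqref{Lstar}, $p=L_*e$ satisfies $L_*p'=i\omega p+\gamma Q_*$ for some $\gamma\in\mathbb C$, and $\int pQ_*'=0$. Write $p=zQ_*$. Multiply the equation of $p$ by $\bar zQ_*'=-\bar p\tanh(2y)$, integrate, and take real parts. The right-hand side contributes zero. Since $L_*Q_*'=0$, we obtain
\begin{align*}
0&=\mathrm{Re}\int(zQ_*)'\,L_*(\bar zQ_*')=-\mathrm{Re}\int(zQ_*'+z'Q_*)(2\bar z'Q_*''+\bar z''Q_*')\\
&=\frac32\int\big((Q_*')^2-Q_*Q_*''\big)|z'|^2=\frac15\int Q_*^6|z'|^2 .
\end{align*}
There are no boundary terms, because $zQ_*$ and $z'Q_*$ belong to every $H^k$. So $p$ is a multiple of $Q_*$. Then $\int\bar e\,L_*e=0$, and $e=0$.
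\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:av}]
The form $\|e\|_\loc^2$ is nonnegative and compact on $X$, and $X\cap\SC$ is dense in $X$. So there are finitely many $h_j\in X\cap\SC$ with $\sum_j(e,h_j)_X^2\ge\|e\|_\loc^2-\frac\nu2\|e\|_{H^1}^2$ on $X$.

It remains to show that, for fixed $h\in X$, the form $\frac1T\int_0^T(e,e^{\tau B}h)_X^2\,d\tau$ tends to $0$ in norm as $T\to+\infty$. Let $\mu$ be the spectral measure of $h$ for the group. The square of the Hilbert-Schmidt norm of this form is
$$
\frac1{T^2}\int_0^T\!\!\int_0^T(e^{\tau B}h,e^{\tau'B}h)_X^2\,d\tau\,d\tau'
=\iint\Big|\frac1T\int_0^Te^{i(\omega-\omega')\tau}d\tau\Big|^2d\mu(\omega)\,d\mu(\omega').
$$
By Lemma \ref{le:eig}, $\mu$ has no atoms, so this tends to $0$ by dominated convergence.
\end{proof}

\section{Modulation and mass to the right of the soliton}

From now on, $u\in C([0,+\infty),\Ha)$ is a distributional solution of \eqref{dgBO}, with constant mass and energy, which satisfies \eqref{hyp}. The parameter $\delta>0$ is always smaller than a suitable absolute constant.

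\subsection{Modulation}

\begin{lemma}\label{le:mod}
If $\beta_0=\beta_0(\alpha,\delta)$ is small enough then, after possibly replacing $u$ by $-u$, there are $C^1$ functions $\lambda(t)>0$ and $\rho(t)$ such that
$$
v(t,y)=\lambda^{\frac12}u(t,\lambda y+\rho)=Q(y)+\eta(t,y)
$$
satisfies, for all $t\ge0$,
\begin{equation}\label{ortho}
\|\eta\|_{\Ha}\le\delta,\qquad(\eta,\Lambda Q_*)=(\eta,Q_*')=0 .
\end{equation}
Set $s=\int_0^t\lambda^{-1-\alpha}dt'$, $a=\lambda_s/\lambda$ and $b=\rho_s/\lambda-1$. Then
\begin{gather}
v_s=\partial_y\big(\DD^\alpha v+v-f(v)\big)+a\Lambda v+bv_y,\label{eq:v}\\
|a|+|b|\lesssim\|\eta\|_\loc,\label{ab}
\end{gather}
and, uniformly for $g$ in a bounded subset of $\SC$,
\begin{equation}\label{test}
(\eta,g)_s=-(\eta,Lg')+a(\Lambda Q,g)+b(Q',g)+O_g(\|\eta\|_\loc^2).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{pr:Q} (ii), for small $\beta_0$ each $u(t)$ is as close as we wish to $\pm Q$, after a dilation and a translation. The sign does not depend on $t$, by continuity. At $Q$, the Jacobian matrix of the two orthogonality conditions with respect to $(\lambda,\rho)$ is diagonal. Its entries $(\Lambda Q,\Lambda Q_*)$ and $(Q',Q_*')$ are bounded below for $\alpha$ near $2$. The implicit function theorem gives $\lambda$ and $\rho$. They are $C^1$ because $u$ is only tested against Schwartz functions. Equation \eqref{eq:v} is \eqref{dgBO} in the new variables.

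By \eqref{eq:Q},
\begin{equation}\label{lin}
\DD^\alpha v+v-f(v)=L\eta-\mathcal R,\qquad|\mathcal R|\lesssim\eta^2 .
\end{equation}
Hence \eqref{test} holds with the exact remainder $(\mathcal R,g')-a(\eta,\Lambda g)-b(\eta,g')$. Also, by Plancherel's theorem and Proposition \ref{pr:Q} (i),
\begin{equation}\label{LtoL}
\|\jb y(L-L_*)g'\|\to0\quad\text{as }\alpha\to2,
\end{equation}
uniformly for $g$ in a bounded subset of $\SC$. Taking $g=\Lambda Q_*$ and $g=Q_*'$, we find $|a|+|b|\lesssim\|\eta\|_\loc+\delta(|a|+|b|)$. This proves \eqref{ab}, and \eqref{test} follows.
\end{proof}

\subsection{A Kato inequality and the tail on the right}

\begin{proposition}\label{pr:tail}
Assume that $\lambda(t)\le2$ for all $t\ge0$. If $t_n\to+\infty$ and $\lambda(t_n)\ge\frac12$, then
$$
\forall R>0,\qquad\limsup_{n\to+\infty}\int_0^R|\eta(t_n,y)|\,dy\lesssim\delta^{\frac14}.
$$
\end{proposition}

This follows from the monotonicity argument of \cite{MMjmpa,Me,KMR}. The following elementary lemma takes the place of the pseudo-differential estimates.

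\begin{lemma}\label{le:kato}
Let $r\in\{\frac32,\frac52\}$, $A\ge1$, and let $\varphi$ be a primitive of $\jb{x/A}^{-r}$. Suppose that $w_t=\partial_x\DD^\alpha w+h$, where $w$ and $h$ are continuous in time with values in $\Ha$ and $H^{-\frac\alpha2}$ respectively. Then, in the sense of distributions in $t$,
$$
\frac d{dt}\int\varphi w^2\le\frac C{A^\alpha}\int\varphi'w^2+2(h,\varphi w).
$$
\end{lemma}

\begin{proof}
By mollifying $w$ and $h$ in $x$, we may assume that they belong to every $H^k$. Fix $x$ and let $g(y)=(w(y)-w(x))^2$. Apply \eqref{sing} to $g'$ at the point $x$, and integrate by parts. The boundary terms vanish in the limit, since $g(x+\epsilon)-g(x-\epsilon)=O_w(\epsilon^3)$. We obtain
$$
\big(2w\,\partial_x\DD^\alpha w-\partial_x\DD^\alpha(w^2)\big)(x)=(1+\alpha)c_\alpha\,\mathrm{p.v.}\!\int\frac{(w(y)-w(x))^2}{(y-x)|y-x|^{1+\alpha}}\,dy .
$$
The principal value converges in $L^1(dx)$, as one sees by pairing $y=x+z$ with $y=x-z$. Multiplying by $\varphi(x)$, integrating, and symmetrizing in $x$ and $y$, we get
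\begin{equation}\label{kato}
2\int\varphi w\,\partial_x\DD^\alpha w=-\int w^2\DD^\alpha\varphi'
-\frac{(1+\alpha)c_\alpha}2\iint\frac{\varphi(y)-\varphi(x)}{y-x}\,\frac{(w(y)-w(x))^2}{|y-x|^{1+\alpha}}\,dx\,dy .
\end{equation}
The double integral is nonnegative because $\varphi$ is increasing. By scaling, it remains to check the well-known bound $-\DD^\alpha\theta\lesssim\theta$ for $\theta=\jb x^{-r}$. We have
$$
-\DD^\alpha\theta(x)=c_\alpha\int_0^\infty\frac{\theta(x+z)+\theta(x-z)-2\theta(x)}{z^{1+\alpha}}\,dz .
$$
The range $z\le1$ contributes $O(\theta(x))$, since $|\theta''|\lesssim\theta$ and $c_\alpha\lesssim2-\alpha$. The range $z\ge1$ contributes at most $C(\theta*\theta)(x)\lesssim\theta(x)$, since $1<r\le1+\alpha$.
\end{proof}

In both applications of the lemma, $h$ takes values in $H^{\frac\alpha2-1}\subset H^{-\frac\alpha2}$. The integrations by parts in $(h,\varphi w)$ are then justified by density, at fixed time.

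\begin{proof}[Proof of Proposition \ref{pr:tail}]
By \eqref{ab}, $\rho_t=(1+b)\lambda^{-\alpha}\ge\frac12\lambda^{-\alpha}\ge\frac18$. Fix $x_0\ge1$ and, for $0\le t\le t_n$, set
$$
z(t)=x_0+\tfrac12\big(\rho(t_n)-\rho(t)\big),\qquad w(t,x)=u\big(t,x+\rho(t)+z(t)\big).
$$
Apply Lemma \ref{le:kato} with $r=\frac52$, $\varphi(-\infty)=0$ and $h=\frac12\rho_tw_x-\partial_xf(w)$. With $y=(x+z)/\lambda$, we have $|w|^{2\alpha}\le2\rho_t|v(y)|^{2\alpha}$, so
$$
\frac d{dt}\int\varphi w^2\le\int\Big(\frac C{A^\alpha}-\frac{\rho_t}2+\frac{|w|^{2\alpha}}{\alpha+1}\Big)\varphi'w^2
\le\rho_t\int\Big(\frac{8C}{A^\alpha}-\frac12+|v(y)|^{2\alpha}\Big)\varphi'w^2 .
$$
Fix absolute constants $A$ and $y_0$ such that $8CA^{-\alpha}\le\frac14$, and $|v|^{2\alpha}\le\frac14$ for $|y|\ge y_0$. The last integrand can be positive only where $|x+z|\le2y_0$, and there $\varphi'(x)\lesssim z^{-5/2}$. Hence
$$
\frac d{dt}\int\varphi w^2\lesssim\rho_tz^{-\frac52}=-2z_tz^{-\frac52}.
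$$
Integrate over $[0,t_n]$. As $n\to+\infty$ we have $z(0)\to+\infty$, so $\int\varphi w^2(0)\to0$. Therefore
$$
\limsup_{n\to+\infty}\int_{x>\rho(t_n)+x_0}u^2(t_n,x)\,dx\lesssim x_0^{-\frac32}.
$$
Combining this with $\lambda(t_n)\ge\frac12$, \eqref{decay} and \eqref{ortho}, we get for each $k\ge1$
$$
\limsup_{n\to+\infty}\int_{2^k}^{2^{k+1}}|\eta(t_n)|\lesssim2^{\frac k2}\min\big(\delta,2^{-\frac{3k}4}\big)\le\delta^{\frac14}\,2^{-\frac k{16}}.
$$
We conclude by summing over the finitely many $k$ with $2^k\le R$, and adding $\int_0^2|\eta|\lesssim\delta$.
\end{proof}

\section{A Lyapunov functional}

In this section we work on time intervals where $\frac12\le\lambda\le2$. We write $o_R(1)$ for a quantity which, for fixed $\alpha$, tends to $0$ as $R\to+\infty$, uniformly in time. Differential inequalities are understood in the sense of distributions. Let $\kappa=\frac14(\int Q)^2$. By Proposition \ref{pr:Q}, $c\le\kappa\le C$.

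\begin{proposition}\label{pr:lyap}
There are $\alpha_0<2$ and $\delta_0>0$ such that the following holds for $\alpha_0<\alpha<2$ and $\delta\le\delta_0$. For each $R\ge1$, there is a continuous function $F(s)$ which satisfies, wherever $\frac12\le\lambda\le2$,
\begin{gather}
F_s\ge c|E(u)|+o_R(1),\label{F1}\\
F=-\kappa\lambda^{\frac12}+O\Big(\delta+\int_0^{2R}|\eta|\,dy\Big)+o_R(1).\label{F2}
\end{gather}
\end{proposition}

The three terms of $F$ are described in the next three lemmas. Fix $\chi\in C_0^\infty((-1,1))$ equal to $1$ near $0$. For $R,A\ge1$, define
\begin{align*}
J&=\lambda^{\frac12}(v,W\chi_R),&&W(y)=\int_{-\infty}^y\Lambda Q,\qquad\chi_R(y)=\chi\Big(\frac{\lambda y}R\Big),\\
I&=-\int\Psi\eta^2,&&\Psi(y)=\int_0^{\lambda y}\jb{x/A}^{-\frac32}dx .
\end{align*}
We also set
$$
m=(\eta,Q),\qquad N_A(\eta)=\|\Dh\eta\|^2+\int\jb{y/A}^{-\frac32}\eta^2 .
$$

\begin{lemma}[The linear term]\label{le:J}
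The function $J$ satisfies \eqref{F2}, and
$$
J_s\ge c\big(|E(u)|+|m|+\|\Dh\eta\|^2\big)-C\|\eta\|_\loc^2+o_R(1).
$$
\end{lemma}

\begin{lemma}[The virial term]\label{le:I}
There is an absolute constant $A_0$ such that, for all $A\ge A_0$,
$$
I_s\ge c\int\jb{y/A}^{-\frac32}\eta^2-C\|\eta\|_\loc^2,
$$
where $c$ and $C$ do not depend on $A$.
\end{lemma}

\begin{lemma}[The averaged term]\label{le:K}
Let $\nu>0$. There are a bounded quadratic form $K$ on $L^2$ and numbers $A\ge A_0$, $\alpha_0<2$, $\delta_0>0$, all depending only on $\nu$, such that for $\alpha_0<\alpha<2$ and $\delta\le\delta_0$,
$$
K(\eta)_s\ge\tfrac12\|\eta\|_\loc^2-\nu\big(N_A(\eta)+|m|\big).
$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pr:lyap}, given Lemmas \ref{le:J}--\ref{le:K}]
By the first two lemmas, there are absolute constants $c_1,C_1>0$ such that, for all $A\ge A_0$,
$$
(J+I)_s\ge c_1\big(|E(u)|+|m|+N_A(\eta)\big)-C_1\|\eta\|_\loc^2+o_R(1).
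$$
Apply Lemma \ref{le:K} with $\nu=c_1/(2C_1)$. This fixes $K$, $A$, $\alpha_0$ and $\delta_0$ once and for all. Then
$$
F=J+I+2C_1K(\eta)
$$
satisfies \eqref{F1}. It satisfies \eqref{F2} because $|I|+|K(\eta)|\lesssim\delta^2$.
\end{proof}

We turn to the proofs of the lemmas.

\begin{proof}[Proof of Lemma \ref{le:J}]
By \eqref{decay}, $|W|\lesssim1$, and $|W(y)|\lesssim\jb y^{-1}$ for $y<0$. Thus $|(\eta,W\chi_R)|\lesssim\delta+\int_0^{2R}|\eta|$. Since $W(y)+W(-y)=\int\Lambda Q=-\frac12\int Q$, we have $(Q,W)=-\kappa$. This proves \eqref{F2} for $J$.

Next, $\partial_s(\lambda^{1/2}\chi_R)=a\lambda^{1/2}\Lambda\chi_R$ and $\Lambda(W\chi_R)=W\Lambda\chi_R+y\chi_R\Lambda Q$. So \eqref{eq:v} gives
$$
\lambda^{-\frac12}J_s=-\big(\DD^\alpha v+v-f(v)+bv,\,(W\chi_R)'\big)-a\,(v,y\chi_R\Lambda Q).
$$
As $R\to+\infty$, $y\chi_R\Lambda Q\to y\Lambda Q$ in $L^2$. Also $(W\chi_R)'\to\Lambda Q$ in $H^1$, because $\|W\chi_R'\|_{H^1}\lesssim R^{-1/2}$. Recall that $v$ is bounded in $\Ha$, and note that $(Q,\Lambda Q)=(Q,y\Lambda Q)=0$. Using \eqref{lin}, and then Proposition \ref{pr:Q} (iii) and \eqref{ab}, we find
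\begin{equation}\label{Js}
\begin{aligned}
\lambda^{-\frac12}J_s&=-(L\eta-\mathcal R,\Lambda Q)-b(\eta,\Lambda Q)-a(\eta,y\Lambda Q)+o_R(1)\\
&=\alpha m+O(\|\eta\|_\loc^2)+o_R(1).
\end{aligned}
\end{equation}

The energy gives a lower bound for $m$. By $E(Q)=0$ and \eqref{eq:Q},
$$
-\lambda^\alpha|E(u)|=E(Q+\eta)=-2m+\|\Dh\eta\|^2+O\Big(\int Q^{2\alpha}\eta^2+\int|\eta|^{2\alpha+2}\Big).
$$
By \eqref{gn}, the last integral is $O(\delta^{2\alpha}\|\Dh\eta\|^2)$. Hence
$$
2m\ge\lambda^\alpha|E(u)|+\tfrac12\|\Dh\eta\|^2-C\|\eta\|_\loc^2 .
$$
In particular $2m\ge-C\|\eta\|_\loc^2$, so that $m\ge|m|-C\|\eta\|_\loc^2$. We add these two lower bounds and insert the result in \eqref{Js}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:I}]
By \eqref{eq:v} and \eqref{eq:Q}, $\eta_s-a\Lambda\eta=\partial_y\DD^\alpha\eta+G$, where
$$
G=(1+b)\eta_y+(a\Lambda Q+bQ')-\partial_y\big(f(Q+\eta)-f(Q)\big).
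$$
So $w(t,x)=\lambda^{-1/2}\eta(t,x/\lambda)$ solves $w_t=\partial_x\DD^\alpha w+\lambda^{-\frac32-\alpha}G(x/\lambda)$. Apply Lemma \ref{le:kato} to $w$, with $r=\frac32$ and $\varphi(0)=0$. In the variables $(s,y)$, the result is
$$
-I_s\le\frac C{A^\alpha}\int\Psi'\eta^2+2(G,\Psi\eta).
$$
Uniformly in $A$, we have $|\Psi|\le2|y|$, and $\Psi'$ is comparable to $\jb{y/A}^{-3/2}$.

The first term of $G$ contributes $-(1+b)\int\Psi'\eta^2$. The second contributes $O(\|\eta\|_\loc^2)$, by \eqref{decay} and \eqref{ab}. For the third, let $H=\int_0^\eta zf'(Q+z)\,dz$. Then
$$
\eta\,\partial_y\big(f(Q+\eta)-f(Q)\big)=H_y+O(|Q'|\eta^2),\qquad|H|\lesssim(\jb y^{-2}+\delta)\eta^2 .
$$
Its contribution is therefore $2\int\Psi'H+O(\int|yQ'|\eta^2)=O(\delta\int\Psi'\eta^2+\|\eta\|_\loc^2)$. Altogether,
$$
I_s\ge(1-CA^{-\alpha}-C\delta)\int\Psi'\eta^2-C\|\eta\|_\loc^2 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:K}]
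Take $T$ and $h_j$ from Proposition \ref{pr:av}, and define
$$
g_j(\tau)=L_*e^{\tau B}h_j,\qquad K(\eta)=\sum_j\int_0^T\Big(1-\frac\tau T\Big)(\eta,g_j(\tau))^2\,d\tau .
$$
The functions $g_j(\tau)$, $0\le\tau\le T$, form a bounded subset of $\SC$. By \eqref{ab}, \eqref{test} and \eqref{LtoL}, $|K(\eta)_s|\le C_\nu\|\eta\|_\loc^2$.

Suppose that no choice of $A$, $\alpha_0$, $\delta_0$ works. Then there are $A_n\to+\infty$, $\alpha_n\to2$, $\delta_n\to0$ and, for each $n$, a solution and a time at which the inequality fails. Let $\eta_n$ be the value of $\eta$ at that time, and $Q_n$ the ground state. Then $\epsilon_n=\|\eta_n\|_\loc$ is positive and tends to $0$. Set $e_n=\eta_n/\epsilon_n$, and let $d_n$ be the value of $K(\eta)_s/\epsilon_n^2$. We have $|d_n|\le C_\nu$ and
\begin{equation}\label{fail}
d_n+\nu N_{A_n}(e_n)+\frac\nu{\epsilon_n}|(e_n,Q_n)|<\frac12 .
\end{equation}
In particular, $N_{A_n}(e_n)$ is bounded and $(e_n,Q_n)\to0$.

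\medskip\noindent\emph{The limit of $e_n$.} By the Cauchy-Schwarz inequality in Fourier variables,
$$
|e_n(x)-e_n(y)|\lesssim|x-y|^{\frac{\alpha_n-1}2}\|\DD^{\frac{\alpha_n}2}e_n\|.
$$
Moreover $\int\jb y^{-3/2}e_n^2$ is bounded. So a subsequence converges locally uniformly, and for the norm $\|\cdot\|_\loc$, to a function $e$ with $\|e\|_\loc=1$. We claim that
\begin{equation}\label{lsc}
\|e\|_{H^1}^2=\|e'\|^2+\|e\|^2\le\liminf N_{A_n}(e_n).
\end{equation}
For $\|e\|^2$ this is Fatou's lemma. For $\|e'\|^2$, take $g\in\SC$ and pass to the limit in $|(e_n,g')|\le\|\DD^{\frac{\alpha_n}2}e_n\|\,\|\DD^{1-\frac{\alpha_n}2}g\|$, where the last factor tends to $\|g\|$.

By Proposition \ref{pr:Q}, $\jb yQ_n\to\jb yQ_*$ in $L^2$, so $(e,Q_*)=0$. Together with \eqref{ortho}, this gives $e\in X$.

\medskip\noindent\emph{The limit of $d_n$.} Divide \eqref{test} by $\epsilon_n$, with $g=g_j(\tau)$. By \eqref{proj}, $g$ is orthogonal to $\Lambda Q_*$ and $Q_*'$. In view of \eqref{ab}, the terms containing $a$ and $b$ therefore tend to $0$. By \eqref{LtoL} and \eqref{proj}, uniformly in $\tau\in[0,T]$,
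$$
\frac{(\eta,g_j(\tau))_s}{\epsilon_n}\to-(e,L_*\partial_yL_*e^{\tau B}h_j)=-(e,Be^{\tau B}h_j)_X=-\partial_\tau(e,e^{\tau B}h_j)_X .
$$
Also $(e_n,g_j(\tau))\to(e,e^{\tau B}h_j)_X$. Hence
$$
d_n\to-\sum_j\int_0^T\Big(1-\frac\tau T\Big)\partial_\tau\big[(e,e^{\tau B}h_j)_X^2\big]\,d\tau .
$$
After an integration by parts, this is the left-hand side of \eqref{av}, so it is at least $1-\nu\|e\|_{H^1}^2$. Now \eqref{fail} and \eqref{lsc} give $1\le\frac12$, a contradiction.
\end{proof}

\section{Blow up of negative energy solutions}

We now prove Theorem \ref{TH} (ii). Let $\alpha_0$ and $\delta_0$ be given by Proposition \ref{pr:lyap}, and let $\alpha\in(\alpha_0,2)$. Let $\delta\le\delta_0$ be a small absolute constant, chosen in Step 2, and take $\beta_0=\beta_0(\alpha,\delta)$ from Lemma \ref{le:mod}. Suppose that $u$ satisfies \eqref{hyp} and exists for all $t\ge0$, and that $\|u(t)\|_{\Ha}$ does not tend to $+\infty$.

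\medskip\noindent\textbf{Step 1.} Choice of the scale and of the time intervals. We have
$$
\lambda^\alpha\|\Dh u\|^2=\|\Dh v\|^2\gtrsim1,\qquad\lambda^\alpha|E(u)|=|E(v)|\lesssim1 .
$$
Hence $0<\limsup_{t\to+\infty}\lambda(t)<+\infty$. Rescaling $u$ and translating it in time preserve \eqref{hyp} and the conclusions of Lemma \ref{le:mod}. So we may assume that
$$
\limsup_{t\to+\infty}\lambda(t)=1,\qquad\lambda(t)\le2\quad\text{for all }t\ge0 .
$$
Then $s\to+\infty$ as $t\to+\infty$, and we use $s$ as the time variable. Choose $s_n\to+\infty$ with $\lambda(s_n)\to1$. For large $n$, let $s_n'$ be the smallest number in $[\frac12s_n,s_n]$ such that $\lambda\ge\frac12$ on $[s_n',s_n]$.

\medskip\noindent\textbf{Step 2.} Conclusion. Fix $R$ so large that \eqref{F1} gives $F_s\ge\frac c2|E(u)|$, and that the term $o_R(1)$ in \eqref{F2} is at most $\delta$ in absolute value. Integrate over $[s_n',s_n]$, and use \eqref{F2} and Proposition \ref{pr:tail} at both ends. For large $n$, we obtain
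\begin{equation}\label{end}
0\le\frac c2|E(u)|\,(s_n-s_n')\le F(s_n)-F(s_n')\le\kappa\big(\lambda(s_n')^{\frac12}-1\big)+C\delta^{\frac14}.
\end{equation}
Although $R$ depends on $u$, the constant $C$ is absolute. We may therefore have chosen $\delta$ at the outset so that $C\delta^{1/4}<\kappa(1-2^{-1/2})$.

The right-hand side of \eqref{end} is bounded, so $s_n-s_n'$ is bounded. Thus $s_n'>\frac12s_n$ for large $n$, and the definition of $s_n'$ gives $\lambda(s_n')=\frac12$. But then the right-hand side of \eqref{end} is negative. This contradiction proves Theorem \ref{TH}.\qed

\end{document}
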